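\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage{accents}
\usepackage{fullpage}

\newcommand{\bivec}[1]{\accentset{\leftrightarrow}{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}

\title{Complete minors in digraphs by contracting induced cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
M\'esz\'aros and Steiner proved that if all graphs without a $K_t$-minor are $k$-colorable, then every digraph without a strong $\bivec{K}_t$-minor can be partitioned into at most $2k$ acyclic sets. We give a simpler proof of this theorem, by an induction in which each step contracts one induced directed cycle. The same induction proves Steiner's extension of the theorem to hypergraphs.
\end{abstract}

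\section{Introduction}

For $t\ge 1$, write $m_\chi(t)$ for the smallest $m$ such that $\chi(G)\ge m$ forces a $K_t$-minor in a graph $G$. Hadwiger~\cite{H43} conjectured in 1943 that $m_\chi(t)=t$. Two recent preprints have changed the status of this problem: OpenAI~\cite{O26} gave counterexamples, while Norin and Steiner~\cite{NS26} proved that $m_\chi(t)=O(t)$. This note is about the theorem which transfers upper bounds on $m_\chi(t)$ to digraphs.

\smallskip

A digraph $D$ is a \emph{strong $F$-minor model}, for a digraph $F$, if it has a vertex partition into non-empty \emph{branch sets} $X_v$, $v\in V(F)$, each inducing a strongly connected digraph, with an arc from $X_u$ to $X_v$ whenever $(u,v)$ is an arc of $F$. If some subdigraph of $D$ is such a model, then $F$ is a \emph{strong minor} of $D$. Replacing each edge of a graph $G$ by two opposite arcs gives the digraph $\bivec{G}$. The \emph{dichromatic number} $\vec{\chi}(D)$ is the least number of parts in a partition of $V(D)$ in which no part contains a directed cycle.

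Let $sm_{\vec{\chi}}(t)$ be the smallest $m$ such that $\vec{\chi}(D)\ge m$ forces a strong $\bivec{K}_t$-minor in $D$. Axenovich, Gir\~ao, Snyder and Weber~\cite{AGSW} obtained the bound $sm_{\vec{\chi}}(t)\le t4^t$. M\'esz\'aros and Steiner then showed that passing from graphs to digraphs costs at most a factor of two.

\begin{thm}[M\'esz\'aros and Steiner~\cite{MS}]\label{thm:strong}
The inequality
\begin{equation*}
sm_{\vec{\chi}}(t)\le 2m_\chi(t)-1
\end{equation*}
holds for all $t\ge 1$.
\end{thm}

They derived this from a structural statement~\cite[Theorem~2]{MS}: every digraph $D$ is a strong $\bivec{G}$-minor model for some graph $G$ with $\vec{\chi}(D)\le 2\chi(G)$. We reprove this statement as well, so their applications to butterfly minors and subdivisions can also be based on the argument below.

\smallskip

We know of two earlier proofs, the original one and Steiner's proof via hypergraphs~\cite{S24}. Both start by greedily building an ordered partition into maximal (strongly) connected $2$-colorable sets. Most of the work lies in showing that a coloring of the quotient graph and the $2$-colorings of the parts fit together. To do so, one chooses an extremal offending cycle or hyperedge and locates the first part that it meets. One then enlarges that part and verifies a new $2$-coloring of it, contradicting maximality.

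Our proof needs neither the maximal sets nor the extremal argument. We contract one induced directed cycle of length at least three, apply induction, and extend the coloring. The new ingredient is the induction hypothesis, which prescribes a root whose color in the $2$-coloring is never relied upon.

Some ingredients are taken from earlier work. The product of a coloring of $G$ with a $2$-coloring comes from~\cite{MS}, and both earlier proofs use both colors on the vertices being added to a part. Steiner also pulls a coloring back along the contraction of a minimal hyperedge, in his separate treatment of hypergraphs with independence number two~\cite{S24}. Our base case is the observation behind the characterization of perfect digraphs by Andres and Hochst\"attler~\cite{AH15}. No result of these papers is assumed in the proofs.

\smallskip

The induction applies equally to hypergraphs, whose edges we assume to have size at least two. To \emph{contract} an edge is to identify its vertices and discard all edges that shrink to a single vertex. A \emph{minor} is obtained by repeatedly contracting edges and passing to subhypergraphs. The \emph{chromatic number} is the least number of colors in a vertex coloring with no monochromatic edge.

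\begin{prop}[Steiner~\cite{S24}]\label{prop:hyper}
For $t\ge1$, every hypergraph of chromatic number at least $2m_\chi(t)-1$ has a $K_t$-minor.
\end{prop}

\paragraph{Notation.}
Digraphs are finite, non-empty and loopless. They may have opposite arcs, but no parallel ones. We write $D[S]$ for the subdigraph induced by $S$, and $[k]$ for $\{1,\dots,k\}$. If $D[S]$ is a directed cycle with no further arcs, then we call the set $S$ a \emph{digon} when $|S|=2$ and a \emph{hole} when $|S|\ge 3$. Thus no digon or hole is a proper subset of a hole. If $D[S]$ contains a directed cycle, then $S$ contains a digon or a hole, namely the vertex set of a shortest such cycle.

\section{Proofs}

\subsection{Strong minors}

We obtain Theorem~\ref{thm:strong} from a rooted version of the structural statement.

\begin{thm}\label{thm:root}
Let $D$ be a digraph with a root $r\in V(D)$. Then there are a graph $G$ and maps $f:V(D)\to[\chi(G)]$ and $g:V(D)\to[2]$ such that
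\begin{enumerate}[(i)]
\item $D$ is a strong $\bivec{G}$-minor model,
\item $f$ is not constant on any digon, and
\item if $f$ is constant on a hole $H$, then $g$ takes both values on $H\setminus\{r\}$.
\end{enumerate}
In particular, $\vec{\chi}(D)\le 2\chi(G)$.
\end{thm}

\begin{proof}
The last assertion follows from (ii) and (iii), since no color class of $v\mapsto(f(v),g(v))$ contains a digon or a hole. We prove (i)--(iii) by induction on $|V(D)|$. If $D$ has no hole, let $G$ be the graph on $V(D)$ whose edges are the digons, let $f$ be a proper $\chi(G)$-coloring of $G$, and let $g$ be arbitrary.

Suppose that $D$ has a hole. If $r$ lies in no hole, then $H\setminus\{r\}=H$ in (iii), so a solution for any other root is also a solution for $r$. We may therefore assume that $r$ lies in a hole $C$. Let $D'$ be obtained by contracting $C$ into $r$, discarding loops and repeated arcs. Let $\pi:V(D)\to V(D')$ be the contraction map, which sends $C$ to $r$ and fixes all other vertices. Induction gives $G,f',g'$ for $D'$ with root $r$. We keep $G$, put $f=f'\circ\pi$, and extend $g'$ to a map $g:V(D)\to[2]$ taking both values on $C\setminus\{r\}$, which is possible because $|C|\ge3$.

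Since $D[C]$ is strongly connected, replacing $r$ by $C$ in its branch set gives (i). A digon of $D$ is not contained in $C$, so $\pi$ maps it onto a digon of $D'$, which gives (ii).

For (iii), let $f$ be constant on a hole $H$. If $H=C$, we are done by the choice of $g$. Otherwise $H\not\subseteq C$, so the strongly connected digraph $D'[\pi(H)]$ has at least two vertices. Hence $\pi(H)$ contains a digon or a hole $H'$ of $D'$. As $f'$ is constant on $H'$, properties (ii) and (iii) for $D'$ show that $H'$ is a hole and that $g'$ takes both values on $H'\setminus\{r\}$. This set is contained in $H\setminus\{r\}$, and $g$ agrees with $g'$ on it.
\end{proof}

The remaining step is the same as in~\cite{MS}.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Suppose that $\vec{\chi}(D)\ge 2m_\chi(t)-1$. Apply Theorem~\ref{thm:root} with any root to get a graph $G$ and branch sets $X_v$, $v\in V(G)$. Then $\chi(G)\ge\lceil\vec{\chi}(D)/2\rceil\ge m_\chi(t)$, so $G$ has disjoint, connected and pairwise adjacent vertex sets $B_1,\dots,B_t$. Each edge $uv$ of $G$ provides arcs in both directions between $X_u$ and $X_v$. Hence the $t$ sets $\bigcup_{v\in B_i}X_v$ induce strongly connected digraphs and are pairwise joined in both directions. They form a strong $\bivec{K}_t$-minor model in $D$.
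\end{proof}

\subsection{Hypergraph minors}

For hypergraphs, minimal edges take the place of induced cycles.

\begin{proof}[Proof of Proposition~\ref{prop:hyper}]
Call an inclusion-wise minimal edge of a hypergraph $\mathcal H$ a \emph{digon} if it has size two, and a \emph{hole} otherwise. We claim that for every root $r$ there are a graph $G$ which is a minor of $\mathcal H$ and maps $f:V(\mathcal H)\to[\chi(G)]$ and $g:V(\mathcal H)\to[2]$ satisfying (ii) and (iii).

If there is no hole, the graph of digons works as before. Otherwise we may again assume that $r$ lies in a hole $C$. Contract $C$ into $r$ to get $\mathcal H'$, apply induction, and define $\pi,f,g$ as before. Then $G$ is a minor of $\mathcal H'$, hence of $\mathcal H$, and (iii) holds for $C$. Any minimal edge $H\ne C$ satisfies $H\not\subseteq C$, so $\pi(H)$ is an edge of $\mathcal H'$. If $H$ is a digon, then so is $\pi(H)$, which gives (ii). If $H$ is a hole on which $f$ is constant, take a minimal edge $H'\subseteq\pi(H)$ of $\mathcal H'$. By induction $H'$ is a hole and $g$ takes both values on $H'\setminus\{r\}\subseteq H\setminus\{r\}$. This proves the claim.

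Every edge contains a minimal one, so no edge is monochromatic under $(f,g)$, and $\chi(\mathcal H)\le2\chi(G)$. If $\chi(\mathcal H)\ge2m_\chi(t)-1$, then $\chi(G)\ge m_\chi(t)$, so $K_t$ is a minor of $G$ and hence of $\mathcal H$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:root} gives a short recipe for $G$: contract holes until none is left, choosing a hole through the most recently contracted vertex whenever possible, and take the graph of digons of the result.

The order imposed by the root matters. Let $T_0$ be a single vertex, and let $T_{n+1}$ consist of three copies of $T_n$ in cyclic order, with all arcs from each copy to the next. No acyclic set meets all three copies, so $\vec{\chi}(T_n)\ge(3/2)^n$. Yet contracting the innermost directed triangles turns $T_{n+1}$ into $T_n$, so unrestricted contraction of holes can reduce $T_n$ to a single vertex.

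The factor $2$ in Theorem~\ref{thm:root} is attained by a directed triangle. For Theorem~\ref{thm:strong}, Steiner~\cite{S24} proved the lower bound $sm_{\vec{\chi}}(t)\ge\lceil\frac32(t-1)\rceil+1$ for $t\ge2$. Our argument does not decide whether the upper bound can be improved for large $t$.

\begin{problem}
Is there an $\varepsilon>0$ such that $sm_{\vec{\chi}}(t)\le(2-\varepsilon)m_\chi(t)$ for all sufficiently large $t$?
\end{problem}

\end{document}
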